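\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of blowup for the inviscid vortex stretching equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Miller's theorem that axisymmetric, swirl-free solutions of the inviscid vortex stretching equation blow up in finite time. The proof subtracts a point source from the velocity and applies the divergence theorem once, with no use of the Biot--Savart kernel. It gives an explicit bound on the blowup time, and it removes the hypothesis that the vorticity is supported away from the axis and the plane of symmetry.
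\end{abstract}

\section{Introduction}

The vorticity $\omega$ of an ideal incompressible fluid in $\R^3$ is carried and stretched by the velocity $u$, according to the Euler equation
\[
    \partial_t\omega+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u,
    \qquad u=\nabla\times(-\Delta)^{-1}\omega .
\]
To isolate the effect of stretching, Miller \cite{Miller} removed the advection term and studied the inviscid vortex stretching equation
\begin{equation}\label{Model}
    \partial_t\omega=P_{df}\big((\omega\cdot\nabla)u\big),
    \qquad u=\nabla\times(-\Delta)^{-1}\omega ,
\end{equation}
where $P_{df}$ is the Helmholtz projection. This is an ordinary differential equation in the space $H^s_{df}$ of divergence free $H^s$ vector fields, so its local theory is immediate.

\begin{theorem}[{\cite{Miller}}]\label{WellPosed}
Let $s>\frac32$ and $\omega^0\in H^s_{df}$. Equation \eqref{Model} has a unique maximal solution $\omega\in C^1([0,T_{max});H^s_{df})$ with $\omega(\cdot,0)=\omega^0$. If $T_{max}<\infty$, then $\|\omega(\cdot,t)\|_{H^s}\to\infty$ as $t\to T_{max}$.
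\end{theorem}

Our subject is the main result of \cite{Miller}, which we prove in a stronger form. We write $H^s_*$ for the fields in $H^s_{df}$ of the form $\omega_\theta(r,z)e_\theta$.

\begin{theorem}\label{BlowupIntro}
Let $s>\frac32$, and let $\omega^0\in H^s_*$ be nonzero and supported in the ball $|x|\le R$. Assume that $\omega^0_\theta$ is odd in $z$ and nonpositive for $z\ge0$. Then the solution of \eqref{Model} belongs to $C^1([0,T_{max});H^s_*)$, keeps the oddness, sign and support of $\omega^0_\theta$, and blows up at a time
\[
    T_{max}\le\frac{1}{\kappa Q^0},
    \qquad\text{where}\quad
    \kappa=\frac{1}{32R^4},
    \quad
    Q^0=-\int_0^\infty\!\!\int_0^\infty r^2\omega^0_\theta\diff r\diff z .
\]
\end{theorem}

This contains \cite[Theorem 1.2]{Miller}, which gives the same conclusion, with some $\kappa>0$ depending on the support, under the further hypothesis that the support avoids the axis $r=0$ and the plane $z=0$. The particular $\kappa$ constructed in \cite[Section 4]{Miller} is an infimum of an elliptic integral. We recover that constant as well, in Proposition \ref{MillerConstant}.

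\subsection{Discussion of results}

Blowup by vortex stretching without advection goes back to the one dimensional model of Constantin, Lax, and Majda \cite{CLM}. For the Euler equation itself, smooth axisymmetric flows without swirl are global \cite{UY}. Choi and Jeong \cite{ChoiJeong} showed that, for Euler flows with the oddness and sign in Theorem \ref{BlowupIntro}, the moment
\begin{equation}\label{Qdef}
    Q(t)=-\int_0^\infty\!\!\int_0^\infty r^2\omega_\theta(r,z,t)\diff r\diff z
\end{equation}
increases without bound; see also Gustafson, Miller, and Tsai \cite{GMT}. Miller proved blowup for \eqref{Model} by showing that the support does not move and that $Q'\ge\kappa Q^2$. We keep this plan and replace the proof of the inequality, which is the main work in \cite{Miller}. There, one derives the axisymmetric Biot--Savart law, folds it by oddness, symmetrizes a fivefold integral for $Q'$, and bounds the remaining kernel from below by compactness.

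The work closest to our argument is that of Egamberganov and Yao \cite[Section 4.1]{EY}. For the Euler equation they replaced the kernel representation of $Q'$ by the identity $Q'=\int_0^\infty u_r(r,0,t)^2\,r\diff r$. It carries over to \eqref{Model} with a factor $\frac12$, and shows at once that $Q$ is monotone. To obtain a rate from it, one needs a second argument bounding $u_r$ from below on the plane. In \cite{EY} this is done with the Cauchy--Schwarz inequality and an estimate for the integral of $u_r(r,0,t)$ over a suitable interval.

Our observation is that no such estimate is needed. Subtracting a potential flow $v$ from $u$ leaves the vorticity unchanged, and the divergence theorem applied to $u-v$ gives
\[
    Q'\ge\int_0^\infty\!\!\int_0^\infty r v_r|\omega_\theta|\diff r\diff z
    -\frac12\int_0^\infty v_z(r,0)^2\,r\diff r .
\]
The unknown velocity does not appear on the right. If $v$ is a point source of strength $\lambda$ below the plane, the right side is at least $c_1\lambda Q-c_2\lambda^2$, and optimizing in $\lambda$ proves the theorem. The divergence identity we use is classical. It expresses the vortex force as a momentum flux \cite{Saffman}, and for potential flows it is an identity of Rellich type \cite{Rellich}. What we add is the subtraction of the source.

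\subsection{Organization}

Section \ref{SectionDefinitions} fixes notation and proves the divergence identity. Section \ref{SectionLocal} contains the proof of Theorem \ref{WellPosed}. In Section \ref{SectionAxisym} we prove Theorem \ref{BlowupIntro}, and then compare its constant with Miller's.

\section{Definitions, notation, and key lemmas}\label{SectionDefinitions}

Throughout, $s>\frac32$. We use the standard facts that $H^s(\R^3)$ is then an algebra and embeds in the bounded continuous functions, and that $P_{df}$ is the orthogonal projection of $H^s$ onto $H^s_{df}$; see \cite[Chapter 3]{MajdaBertozzi}. Cylindrical coordinates are $(r,\theta,z)$, and we set $\R^3_+=\{z>0\}$ and $\Pi_+=\{(r,z):r,z\ge0\}$. A vector field is \emph{axisymmetric and swirl-free} if it has the form $w_r(r,z)e_r+w_z(r,z)e_z$.

The velocity $u$ of $\omega\in H^s_{df}$ is defined by
\begin{equation}\label{Velocity}
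    \hat u(\xi)=\frac{i\xi\times\hat\omega(\xi)}{2\pi|\xi|^2}.
\end{equation}
Thus $\nabla\cdot u=0$, $\nabla\times u=\omega$, and $\|\nabla u\|_{H^s}=\|\omega\|_{H^s}$. Since $|\xi|^{-1}\in L^2_{loc}(\R^3)$, we have $(1+|\xi|)\hat u\in L^1$, and so $u\in C^1$. If $\omega$ has compact support, then $\hat\omega$ is bounded, and so also $u\in H^1$.

All the symmetries we need are reflections. For a reflection $M$ in a plane through the origin, put $\omega^M(x)=-M\omega(Mx)$.

\begin{lemma}\label{Reflection}
Let $\omega\in H^s_{df}$ have velocity $u$. Then $\omega^M$ has velocity $Mu(Mx)$, and the following hold.
\begin{enumerate}
\item[(i)] $\omega\in H^s_*$ if and only if $\omega^M=\omega$ for every plane containing the $z$-axis. In that case $u$ is axisymmetric and swirl-free.
\item[(ii)] For $\omega\in H^s_*$, the function $\omega_\theta$ is odd in $z$ if and only if $\omega^M=\omega$ for the plane $z=0$. In that case $u_z(r,0)=0$.
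\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Velocity} and $Ma\times Mb=-M(a\times b)$. Hence, if $\omega^M=\omega$, then on the mirror plane $\omega$ is normal and $u$ is tangent. The reflections in (i) fix every field $\omega_\theta(r,z)e_\theta$, and their products include all rotations about the axis. This gives (i). The reflection in (ii) sends $\omega_\theta(r,z)$ to $-\omega_\theta(r,-z)$, which gives (ii).
\end{proof}

\begin{lemma}\label{Flux}
Let $w\in C^1(\overline{\R^3_+})\cap H^1(\R^3_+)$ be divergence free, axisymmetric, and swirl-free. Then
\[
    -\int_{\Pi_+} r\,w_r\,(\nabla\times w)_\theta\diff r\diff z
    =\frac12\int_0^\infty\big(w_r^2-w_z^2\big)(r,0)\,r\diff r .
\]
\end{lemma}

\begin{proof}
The field $F=w_zw-\frac12|w|^2e_z$ satisfies
\[
    \nabla\cdot F=w\cdot\nabla w_z-w\cdot\partial_zw
    =w_r(\partial_rw_z-\partial_zw_r)=-w_r(\nabla\times w)_\theta,
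\]
and $-F\cdot e_z=\frac12(w_r^2-w_z^2)$. Apply the divergence theorem on $\R^3_+$ and divide by $2\pi$. There is no contribution from infinity, because $F\in W^{1,1}(\R^3_+)$.
\end{proof}

\section{Local wellposedness}\label{SectionLocal}

\begin{proof}[Proof of Theorem \ref{WellPosed}]
If $\omega,\tilde\omega\in H^s_{df}$ and $\tilde u$ is the velocity of $\tilde\omega$, then
\[
    \big\|P_{df}\big((\omega\cdot\nabla)\tilde u\big)\big\|_{H^s}
    \le C_s\|\omega\|_{H^s}\|\nabla\tilde u\|_{H^s}
    =C_s\|\omega\|_{H^s}\|\tilde\omega\|_{H^s}.
\]
The right side of \eqref{Model} is therefore a bounded quadratic map of $H^s_{df}$ into itself, and so it is Lipschitz on bounded sets. The Picard--Lindel\"of theorem in a Banach space gives a unique local solution, whose lifespan is bounded below in terms of $\|\omega^0\|_{H^s}$ alone. Both assertions follow.
\end{proof}

\section{Axisymmetric, swirl-free solutions}\label{SectionAxisym}

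In this section $\omega^0$ satisfies the hypotheses of Theorem \ref{BlowupIntro}, and $\omega$ is the corresponding solution. We first check that the hypotheses persist. The reduction to the scalar equation \eqref{Scalar} is due to Miller \cite{Miller}.

\begin{lemma}\label{Persistence}
For $0\le t<T_{max}$ we have $\omega(\cdot,t)\in H^s_*$, the function $\omega_\theta(\cdot,t)$ is odd in $z$ and has the same sign and support as $\omega^0_\theta$, and
\begin{equation}\label{Scalar}
    \partial_t\omega_\theta=\frac{u_r}{r}\,\omega_\theta .
\end{equation}
\end{lemma}

\begin{proof}
For any reflection $M$, the field $\omega^M$ also solves \eqref{Model}, since its velocity is $Mu(Mx)$ and $P_{df}$ commutes with reflections. By uniqueness, every reflection fixing $\omega^0$ fixes $\omega(\cdot,t)$. Lemma \ref{Reflection} now shows that $\omega(\cdot,t)\in H^s_*$ and that $\omega_\theta$ is odd. As $\partial_\theta e_r=e_\theta$,
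\[
    (\omega\cdot\nabla)u=\frac{\omega_\theta}{r}\,\partial_\theta u
    =\frac{u_r}{r}\,\omega_\theta e_\theta .
\]
This field has the form $g(r,z)e_\theta$, so it is divergence free and $P_{df}$ leaves it unchanged. This proves \eqref{Scalar}. For $r>0$ it follows that $\omega_\theta=\omega^0_\theta\exp\big(\int_0^t r^{-1}u_r\diff\tau\big)$, so the sign and support do not change.
\end{proof}

In particular, $Q=\int_{\Pi_+}r^2|\omega_\theta|\diff r\diff z$ is a positive $C^1$ function on $[0,T_{max})$. We now compute its derivative.

\begin{definition}
A \emph{potential flow} is an axisymmetric, swirl-free field $v\in C^1(\overline{\R^3_+})\cap H^1(\R^3_+)$ with $\nabla\cdot v=0$ and $\nabla\times v=0$ in $\R^3_+$.
\end{definition}

\begin{proposition}\label{Derivative}
At each time $t<T_{max}$, and for every potential flow $v$,
\begin{equation}\label{Key}
    Q'=\int_{\Pi_+} r v_r|\omega_\theta|\diff r\diff z
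    +\frac12\int_0^\infty\big((u_r-v_r)^2-v_z^2\big)(r,0)\,r\diff r .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Scalar} and the sign of $\omega_\theta$,
\[
    Q'=-\int_{\Pi_+} r u_r\omega_\theta\diff r\diff z
    =\int_{\Pi_+} r v_r|\omega_\theta|\diff r\diff z
    -\int_{\Pi_+} r(u_r-v_r)\omega_\theta\diff r\diff z .
\]
Apply Lemma \ref{Flux} to $w=u-v$. This field has curl $\omega$ in $\R^3_+$, and $w_z=-v_z$ on the plane by Lemma \ref{Reflection}(ii).
\end{proof}

The case $v=0$ is the identity of Egamberganov and Yao \cite{EY}, adapted to \eqref{Model}. Taking $v$ to be a point source gives the remaining assertion of Theorem \ref{BlowupIntro}, which we restate.

\begin{theorem}\label{Blowup}
Under the hypotheses of Theorem \ref{BlowupIntro}, $Q'\ge\kappa Q^2$ with $\kappa=1/(32R^4)$. Consequently $T_{max}\le1/(\kappa Q^0)$.
\end{theorem}

\begin{proof}
Fix $t$. For $\lambda>0$, the field
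\[
    v(x)=\lambda\,\frac{x+Re_z}{|x+Re_z|^3}
\]
is a potential flow. Indeed, it is the gradient of $-\lambda|x+Re_z|^{-1}$, which is harmonic away from the point $-Re_z$, and both $v$ and $\nabla v$ are $O(|x|^{-2})$ at infinity. On the support of $\omega$ we have $|x+Re_z|\le2R$, so $v_r\ge\lambda r/(8R^3)$ there. On the plane,
\[
    \int_0^\infty v_z(r,0)^2\,r\diff r
    =\int_0^\infty\frac{\lambda^2R^2\,r}{(r^2+R^2)^3}\diff r
    =\frac{\lambda^2}{4R^2}.
\]
Discarding $(u_r-v_r)^2$ in \eqref{Key}, we obtain
\[
    Q'\ge\frac{\lambda Q}{8R^3}-\frac{\lambda^2}{8R^2}.
\]
The choice $\lambda=Q/(2R)$ gives $Q'\ge Q^2/(32R^4)$. Hence $0<1/Q(t)\le1/Q^0-\kappa t$ for all $t<T_{max}$, and so $T_{max}\le1/(\kappa Q^0)$.
\end{proof}

This completes the proof of Theorem \ref{BlowupIntro}. It remains to compare constants. Let $\Omega_+$ be the support of $\omega^0_\theta$ in $\Pi_+$. The constant in \cite[Lemma 4.8 and Theorem 4.9]{Miller} is $\kappa_M=\inf_{\Omega_+\times\Omega_+}K$, where
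\begin{gather*}
    K(r,z,\bar r,\bar z)=\frac{z+\bar z}{2\pi r\bar r}\int_0^\pi\frac{\cos\phi}{D^3}\diff\phi,\\
    D^2=(z+\bar z)^2+r^2+\bar r^2-2r\bar r\cos\phi .
\end{gather*}
(In \cite{Miller} the integral is written in the variable $|\cos\phi|$.) This constant also comes from \eqref{Key}, if the point source is replaced by the image vortex.

\begin{proposition}\label{MillerConstant}
If $\Omega_+$ avoids $r=0$ and $z=0$, then $\kappa_M>0$, and Theorem \ref{Blowup} also holds with $\kappa=\kappa_M$.
\end{proposition}

\begin{proof}
Pairing $\phi$ with $\pi-\phi$ shows that $K>0$ on the compact set $\Omega_+\times\Omega_+$, so $\kappa_M>0$ by continuity.

Fix $t$, and let $v$ be the velocity of $\omega^-=\omega\mathbf 1_{\{z<0\}}\in H^s_*$. This is a potential flow. By Lemma \ref{Reflection}, $u-v$ is the mirror image of $v$ in the plane $z=0$, so $u_r-v_r=v_r$ on that plane. The last integral in \eqref{Key} therefore vanishes, by Lemma \ref{Flux} applied to $v$.

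Next, $v=\nabla\times A$ with $A=(4\pi|x|)^{-1}*\omega^-$. Here $A_z=0$, and
\[
    A_\theta(r,z)=\frac1{2\pi}\int_{\Omega_+}\int_0^\pi\frac{\cos\phi}{D}\,
    \bar r\,|\omega_\theta(\bar r,\bar z)|\diff\phi\diff\bar r\diff\bar z .
\]
Thus, on $\Omega_+$,
\[
    v_r=-\partial_zA_\theta
    =r\int_{\Omega_+}K\,\bar r^2|\omega_\theta(\bar r,\bar z)|\diff\bar r\diff\bar z
    \ge\kappa_M\,rQ .
\]
Now \eqref{Key} gives $Q'\ge\kappa_MQ^2$, and we integrate as before.
\end{proof}

\begin{remark}
The pointwise lower bound on $K$ cannot give Theorem \ref{BlowupIntro} in general. For fixed $r\ne\bar r$ we have $K\to0$ as $z,\bar z\to0$, so the infimum is zero whenever $\Omega_+$ contains a segment of the line $z=0$. This happens for the smooth data
\[
    \omega^0(x)=x_3\,\chi(|x|^2)\,(x_2,-x_1,0),
    \qquad 0\le\chi\in C_c^\infty(\R),\quad\chi(0)>0,
\]
all of which blow up by Theorem \ref{BlowupIntro}.
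\end{remark}

\end{document}
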